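\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}

\begin{document}

\title[Divisibility of values of Green functions]{Almost all values of the Green functions of a classical group are multiples of any given integer prime to $q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We establish the analogue of Miller's divisibility conjecture for the Green functions of the finite classical groups over $\F_q$, with $q$ odd in the symplectic and orthogonal cases. As the rank grows, almost every value is divisible by any fixed integer prime to $q$, although no value is zero. We also disprove a conjecture of Harman and Mundinger on congruences in character tables of groups of Lie type.
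\end{abstract}
\maketitle

\section{Introduction}

Guided by computations, Miller \cite{Mi1,Mi2} conjectured that, for each fixed integer $d$, the proportion of multiples of $d$ in the character table of $S_n$ tends to $1$. Peluse and Soundararajan proved this, first for primes \cite{PS1} and then for prime powers \cite{PS2}, with moduli up to a little less than $\log n$. Extensions to wreath products were given by Dong, Graff, Mundinger, Rothstein and Vescovo \cite{DGMRV} and by Barman and Mahatab \cite{BM}. For simple groups of Lie type of large rank the statement holds for a blunt reason: Larsen and Miller \cite{LM} showed that almost all entries are zero. Zeros also account for almost all multiples of a given prime in the table of $\GL_2(q)$ for large $q$, by work of Ray and Ray \cite{RR}. Even for $S_n$, it is not known whether zeros are responsible for the phenomenon (see \cite{PS3}).

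A group $G$ of Lie type has a second table, which contains no zeros. Its rows are the classes of rational maximal tori $\mathbf T$, its columns are the classes of unipotent elements $u$, and its entries are the values $Q_{\mathbf T}(u)$ of the \emph{Green functions}. Up to sign, these integers are the values at $u$ of the irreducible Deligne--Lusztig characters \cite{DL}. For $\GL_n(q)$ the rows and columns are labelled by partitions $\rho$ and $\lambda$ of $n$, and the entry is Green's polynomial $Q^\lambda_\rho(t)$ evaluated at $t=q$. The coefficient of $t^{\sum(i-1)\lambda_i}$ in this polynomial is the character value $\chi^\lambda_\rho$, so the table is a $q$-analogue of the character table of $S_n$. We have not seen Miller's problem posed explicitly for Green functions, but it is the natural form of that problem for these groups, and in this paper we solve it.

Throughout, $G$ is one of $\GL_n(q)$, $\mathrm U_n(q)$, $\Sp_{2n}(q)$, $\SO_{2n+1}(q)$ and $\SO^\pm_{2n}(q)$, with $q$ odd in the symplectic and orthogonal cases. All implied constants are absolute.

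\begin{theorem}\label{thm1}
Let $d$ be a positive integer prime to $q$. The proportion of entries in the table of Green functions of $G$ that are not divisible by $d$ is
\[
O\Big(\Big(\frac d{\sqrt n}\Big)^{1/5}\Big).
\]
In particular, as $n\to\infty$, almost all entries are divisible by the product of all primes up to $n^{1/13}$ that do not divide $q$.
\end{theorem}

Every entry is congruent to $1$ modulo $q$, so the condition on $d$ is necessary. Theorem \ref{thm1} follows from a stronger result on the cyclotomic polynomials $\Phi_e$.

\begin{theorem}\label{thm2}
Let $e$ and $R$ be positive integers. The proportion of entries in the table of Green functions of $G$ that are not divisible by $\Phi_e(q)^R$ is
\[
O\Big(\Big(\frac{eR}{\sqrt n}\Big)^{1/5}\Big).
\]
The same bound holds for the proportion of Green polynomials $Q^\lambda_\rho(t)$ that are not divisible by $\Phi_e(t)^R$.
\end{theorem}

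Thus a fixed prime not dividing $q$ divides almost every entry at least $R$ times, for any given $R=o(\sqrt n)$. We do not know whether the ranges in these theorems are optimal, and we do not treat symplectic and orthogonal groups in characteristic $2$.

Values of Green polynomials at roots of unity were studied by Lascoux, Leclerc and Thibon \cite{LLT}, Morita \cite{Mo} and Shoji \cite{Sh4}. For $\GL_n$, the case $R=1$ of Proposition \ref{prop1} below can be read off from the factorization in \cite{LLT}. The new points here are the multiplicity $R$ and the fact that the criterion is almost always met. Shah and Spallone \cite{SS} proved a divisibility theorem of a different kind for $\GL_n(q)$, in which the matrix is fixed and the irreducible character varies.

Our proof uses congruences of a type that Harman and Mundinger \cite{HM} studied in general. For a prime $\ell$, let $\sim_m$ be the equivalence relation on a finite group generated by conjugacy and by $g\sim_m gh^{\ell^{m-1}}$, where $h$ is an $\ell$-element commuting with $g$. They showed that if $g\sim_m g'$, then $\chi(g)\equiv\chi(g')\pmod{\ell^m}$ for every character $\chi$ whose field of values is unramified at $\ell$. They proved the converse for $S_n$, and conjectured \cite[\S5]{HM} that it holds for every simple group of Lie type when $\ell$ is not the defining characteristic. The congruences that we need come from elementary abelian groups and are deeper than those given by $\sim_m$. In fact the conjecture fails at every odd prime.

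\begin{theorem}\label{thm3}
For every odd prime $\ell$ there are infinitely many simple groups $\PSL_n(q)$, with $\ell\nmid q$, containing an element $g\not\sim_2 1$ such that $\chi(g)\equiv\chi(1)\pmod{\ell^2}$ for all characters $\chi$ unramified at $\ell$.
\end{theorem}

\section{Plan of the proof}\label{sec2}

The strategy comes from \cite{PS1}. There, equal cycles of a permutation are fused, which leaves its character values unchanged modulo a prime, and a typical class is thereby moved to one on which the character must vanish. We shall fuse equal Jordan blocks of $u$, by multiplying $u$ by a semisimple element that commutes with it. In \cite{PS1} the vanishing is caused by one unusually long cycle. Here it is caused by the smallest blocks, which will be too numerous to fit into the torus.

We use the congruence in the following standard averaged form.

\begin{lemma}\label{lem1}
Let $\chi$ be a virtual character of a finite group, and let $B$ be a subgroup commuting with an element $u$. Then $\sum_{b\in B}\chi(ub)$ is $|B|$ times an algebraic integer.
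\end{lemma}

Indeed, when $\chi$ is afforded by a representation, the sum is $|B|$ times the trace of $u$ on the vectors fixed by $B$.

The Green function $Q_{\mathbf T}$ is the restriction to unipotent elements of a virtual character $R^1_{\mathbf T}$ of $G$. Write $T=\mathbf T(\F_q)$. By the character formula \cite[Theorem 4.2]{DL}, if $s$ is a semisimple element commuting with a unipotent element $u$, then
\begin{equation}\label{DL}
R^1_{\mathbf T}(su)=0\quad\text{unless $s$ is conjugate in $G$ to an element of $T$.}
\end{equation}

The table for $\mathrm U_n(q)$ has entries $Q^\lambda_\rho(-q)$, by \cite{HS,Ka}. We therefore set the unitary groups aside until the end of this section. Let $V$ be the natural module of $G$, and let $N=\dim V$.

We recall the description of the rows. For $\GL_n(q)$ they are labelled by partitions $\rho$ of $n$, and $T$ is a product of cyclic groups of orders $q^{\rho_i}-1$. In the other cases they are labelled by pairs of partitions $(\alpha,\beta)$ of total size $n$, and $T$ is a product of cyclic groups of orders $q^{\alpha_i}-1$ and $q^{\beta_i}+1$. The number of parts of $\beta$ must be even for $\SO^+_{2n}$ and odd for $\SO^-_{2n}$, and for $\SO^+_{2n}$ some pairs label two rows. The space $V$ is the direct sum of one subspace for each cyclic factor, together with a fixed line for $\SO_{2n+1}$. Viewing a factor as a subgroup of $\overline\F_q^\times$, its element $\eta$ acts on the corresponding subspace with eigenvalues
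\begin{equation}\label{eig}
\eta^{q^k}\ \ (0\le k<\rho_i),\qquad\text{or}\qquad \eta^{\pm q^k}\ \ (0\le k<\alpha_i\text{ or }\beta_i).
\end{equation}

We also need the fact that the entries are polynomials in $q$. Fix the type of $G$, the integer $n$, a row $w$, a Jordan type $\lambda$ and, in the symplectic and orthogonal cases, the class of $q$ modulo $4$. \emph{There is a finite set $\mathcal P(w,\lambda)\subset\Z[t]$ of polynomials with constant term $1$ such that, for every such $q$, the entries in row $w$ at the unipotent classes of Jordan type $\lambda$ are precisely the numbers $P(q)$ with $P\in\mathcal P(w,\lambda)$.} For $\GL_n$ the set consists of $Q^\lambda_\rho(t)$ alone \cite{Gr}. In the other cases this is due to Shoji \cite{Sh1,Sh3}, and the restrictions on $q$ were removed in \cite{Lu,Sh2}. See \cite[\S2.8]{GM} for an account.

Now fix $e\ge1$. Put $f=e$ for $\GL_n$, and $f=\operatorname{lcm}(2,e)$ otherwise. Let $a_m$ be the number of Jordan blocks of size $m$ in $\lambda$, and put
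\[
c_m=\max\Big(0,\Big\lfloor\frac{a_m-1}f\Big\rfloor\Big).
\]
For $\GL_n$, let $b_m$ be the number of parts of $\rho$ equal to $em$. Otherwise let $b_m$ be the number of parts equal to $fm/2$, counted in $\beta$ if $e$ is even and $m$ is odd, and in $\alpha$ if not. If $q$ has order $e$ modulo an odd prime $\ell$, then the factors of $T$ of order divisible by $\ell$ are exactly those counted by the $b_m$. We say that a factor counted by $b_m$ has \emph{size} $m$. It acts on a space of dimension $fm$. Finally, put
\[
\Delta_j=\sum_{m\le j}m(c_m-b_m).
\]
Our first proposition turns an excess of small Jordan blocks into divisibility.

\begin{proposition}\label{prop1}
If $\Delta_j\ge2jR$ for some $j\ge1$, then $\Phi_e(t)^R$ divides every polynomial in $\mathcal P(w,\lambda)$.
\end{proposition}

For a random row and column, $mc_m$ and $mb_m$ have nearly the same distribution when $m$ is small. Thus $\Delta_j$ behaves like a random walk without drift, with steps of size about $\sqrt n/f$. For any one $j$ the hypothesis of Proposition \ref{prop1} holds only about half of the time. However, such a walk is unlikely to stay low for long.

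\begin{proposition}\label{prop2}
For all but a proportion $O((eR/\sqrt n)^{1/5})$ of the entries in the table, there is some $j\ge1$ with $\Delta_j\ge2jR$.
\end{proposition}

We prove Proposition \ref{prop1} in Section \ref{sec3}, and Proposition \ref{prop2} in Sections \ref{sec4} and \ref{sec5}. The short proof of Theorem \ref{thm3} is given in Section \ref{sec6}.

\begin{proof}[Deducing Theorems \ref{thm1} and \ref{thm2}]
Except for unitary groups, Theorem \ref{thm2} is immediate from the two propositions. Since $\Phi_e(q)=\pm\Phi_{e'}(-q)$ for some $e'\in\{e/2,e,2e\}$, the unitary case follows from the assertion about $Q^\lambda_\rho(t)$.

Let $\ell^r$ be a prime power exactly dividing $d$, and let $e$ be the order of $q$ modulo $\ell$. Then $\ell\mid\Phi_e(q)$ and $er\le\ell^r$. By Theorem \ref{thm2}, the proportion of entries not divisible by $d$ is therefore
\[
\ll n^{-1/10}\sum_{\ell^r\|d}\ell^{r/5}.
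\]
If the sum has $k$ terms, then each $\ell^r$ is at most $d/(k-1)!$, and so the sum is $\ll d^{1/5}$. This proves the first assertion of Theorem \ref{thm1}. Adding this bound over the primes up to $n^{1/13}$ gives $O(n^{-1/130})$, which proves the second.
\end{proof}

\section{Proof of Proposition \ref{prop1}}\label{sec3}

We use the standard description of unipotent classes (see Wall \cite{Wa}). If $u$ has Jordan type $\lambda$, then
\begin{equation}\label{decomp}
V=\bigoplus_m J_m\otimes M_m,\qquad \dim J_m=m,\quad\dim M_m=a_m,
\end{equation}
where $u$ acts on $J_m$ as a single Jordan block and on $M_m$ trivially. In the symplectic and orthogonal cases the sum is orthogonal, and the form on $J_m\otimes M_m$ is the product of a fixed form on $J_m$ and a nondegenerate form on $M_m$. The latter is alternating when $V$ is symplectic and $m$ is odd, or when $V$ is orthogonal and $m$ is even. Otherwise it is symmetric. Unipotent classes in the full isometry group correspond bijectively to the choices of isometry types of the $M_m$ that give $V$ the correct type.

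Since Proposition \ref{prop1} concerns polynomials, we are free to choose $q$. We shall take it to have order $e$ modulo a very large prime, as in the generic Sylow theory of Brou\'e and Malle \cite{BrM}.

\begin{lemma}\label{lem2}
Suppose that $\Delta_j\ge2jR$. There is a number $K$, independent of $q$, with the following property. If $\ell>K$ is a prime modulo which $q$ has order $e$, and $u\in G$ is unipotent of type $\lambda$, then the centralizer of $u$ in $G$ contains a subgroup $B$ of order $\ell^R$ in which only the identity is conjugate to an element of $T$.
\end{lemma}

\begin{proof}
Let $\xi\in\overline\F_q$ have order $\ell$. Let $H\subset\F_\ell^\times$ be the subgroup generated by $q$ in the linear case, and by $q$ and $-1$ otherwise, so that $|H|=f$. By \eqref{eig}, an element of order $\ell$ in a factor of size $m$ has as its eigenvalues a single orbit $\{\xi^{hx}:h\in H\}$, where $x\neq0$, and each eigenvalue has multiplicity $m$.

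Taking $m=1$, we obtain a space $W$ of dimension $f$ with an automorphism whose eigenvalues are the $\xi^h$ for $h\in H$. In the symplectic and orthogonal cases, $W$ may be given a nondegenerate invariant form, either alternating or symmetric as we please. Each $M_m$ contains a direct sum of $c_m$ copies of $W$, and this sum may be taken orthogonal when there is a form. For symmetric forms, this holds because a nondegenerate quadratic space over $\F_q$ contains every nondegenerate space of smaller dimension.

Let $I$ index all these copies with $m\le j$, and let $m_i$ be the value of $m$ for $i\in I$. For $x\in\F_\ell^I$, let $s(x)$ act on the $i$th copy of $W$ by the $x_i$th power of its automorphism, and trivially on a complement to the copies (the orthogonal one, when there is a form). By \eqref{decomp}, the map $s$ embeds $\F_\ell^I$ in the centralizer of $u$ in $G$. The index $i$ contributes to $s(x)$ the eigenvalues $\xi^{hx_i}$, $h\in H$, each with multiplicity $m_i$.

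Suppose that $s(x)$ is conjugate to some $\tau\in T$. Call $i$ \emph{isolated} if $x_i\ne0$ and no other coordinate of $x$ lies in $Hx_i$. For such $i$, the eigenvalue $\xi^{x_i}$ has multiplicity exactly $m_i$. Hence $m_i$ is the sum of the sizes of those factors of $T$ on which $\tau$ has this eigenvalue. All these sizes are at most $j$, and different isolated indices use different factors. Therefore
\[
\sum_{i\text{ isolated}}m_i\le\sum_{m\le j}mb_m.
\]
The sum of the remaining $m_i$ is thus at least $\Delta_j\ge2jR$, and so at least $2R$ indices are not isolated. Each zero coordinate gives an equation $x_i=0$. Each set of $k\ge2$ coordinates in one coset of $H$ gives $k-1\ge k/2$ equations of the form $x_i=hx_{i'}$ with $h\in H$. These equations are independent, so $x$ satisfies $R$ independent equations from a list of at most $|I|+f|I|^2$.

We have shown that all such $x$ lie in a union $\mathcal Z$ of at most $K_0=(|I|+f|I|^2)^R$ subspaces of codimension $R$. Choose a linear map $\theta:\F_\ell^R\to\F_\ell^I$ uniformly at random. A given line is mapped into $\mathcal Z$ with probability at most $K_0\ell^{-R}$, and there are fewer than $2\ell^{R-1}$ lines. So if $\ell>K=2K_0$, there is a $\theta$ that maps no nonzero vector into $\mathcal Z$. It is injective because $0\in\mathcal Z$, and we take $B=s(\theta(\F_\ell^R))$.
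\end{proof}

\begin{proof}[Proof of Proposition \ref{prop1}]
Let $P\in\mathcal P(w,\lambda)$, and write $P=\Phi_e^rP_1$ with $P_1\in\Z[t]$ not divisible by $\Phi_e$. The ideal $(\Phi_e,P_1)$ of $\Z[t]$ contains a nonzero integer $D$. Choose a prime $\ell\equiv1\pmod e$ larger than both $K$ and $|D|$.

An element of order $e$ in $\F_\ell^\times$ is a simple root of $\Phi_e$. It therefore has a lift modulo $\ell^2$ at which $\Phi_e$ does not vanish. By Dirichlet's theorem, there is a prime $q$ in this class modulo $\ell^2$ and in any prescribed odd class modulo $4$. Then $\ell$ divides $\Phi_e(q)$ exactly once, and it does not divide $P_1(q)$. So $\ell^r$ is the exact power of $\ell$ dividing $P(q)$.

On the other hand, $P(q)=Q_{\mathbf T}(u)$ for some $u$ of type $\lambda$. With $B$ as in Lemma \ref{lem2}, we see from \eqref{DL} that
\[
Q_{\mathbf T}(u)=\sum_{b\in B}R^1_{\mathbf T}(ub).
\]
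By Lemma \ref{lem1}, this integer is a multiple of $\ell^R$. Hence $r\ge R$.
\end{proof}

\section{Preliminaries for the proof of Proposition \ref{prop2}}\label{sec4}

We first replace the rows and columns by sets with product generating functions. For $\GL_n$, both are the set of partitions of $N$. In the other cases, we replace the rows by all pairs $(\alpha,\beta)$ of total size $n$. We replace the columns by all choices of isometry types for the $M_m$ in \eqref{decomp} with $\sum ma_m=N$, ignoring the resulting type of $V$.

This changes our upper bounds by at most a constant factor. Each new object corresponds to at most two rows or columns, so it is enough to check that at least a quarter of the new objects actually occur.

For rows this is an issue only for $\SO^\pm_{2n}$. Let $p$ denote the partition function. The numbers of pairs in which $\beta$ has an even or an odd number of parts differ by the coefficient of $z^n$ in $\prod_k(1-z^k)^{-1}(1+z^k)^{-1}$. This is at most $p(n)$, while there are at least $2p(n)$ pairs in all.

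For columns it is an issue only in the orthogonal case. Changing the discriminant of $M_m$, for the least odd $m$ that occurs, changes the discriminant of $V$. So the choices having an odd block are divided equally between the two types of $V$. They make up at least half of all choices, since the others inject into them on replacing two of the largest blocks by blocks of size $1$.

We now follow the conditioning method of Fristedt \cite{Fr}. Put
\[
X=\frac{\sqrt{6N}}\pi,\qquad y=e^{-1/X}.
\]
A \emph{plain} variable of step $k$ takes the value $ki$, for $i\ge0$, with probability proportional to $y^{ki}$. A \emph{signed} variable of step $k$ is defined in the same way, except that the weights with $i\geq1$ are doubled. This accounts for the two types of quadratic space in each positive dimension. Each of our four sets is modelled by independent variables with the following steps.
\[
\begin{array}{l|l|l|c}
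&\text{plain}&\text{signed}&g\\ \hline
\text{partitions}&\text{all }k&\text{none}&1\\
\text{pairs }(\alpha,\beta)&\text{each even }k\text{, twice}&\text{none}&2\\
\text{symplectic columns}&k\equiv2\ (\mathrm{mod}\ 4)&k\text{ even}&2\\
\text{orthogonal columns}&k\equiv0\ (\mathrm{mod}\ 4)&k\text{ odd}&1
\end{array}
\]
Here $g$ is the greatest common divisor of the steps. Each variable records the dimension of $V$ taken up by the parts of one kind. Thus for a column the variables are the $ma_m$, which have step $m$ or $2m$. For a row, $fmb_m$ is a plain variable of step $fm$.

Let $S$ be the sum of all the variables. Put $N'=2n$ for pairs, and $N'=N$ otherwise. Conditioning on $S=N'$ gives the distribution of the multiplicities in a uniformly chosen object.

A plain variable has mean $k/(e^{k/X}-1)$, and a signed variable has mean $k/\sinh(k/X)$. For a variable $Y$ of either kind with step $k\le X$, direct calculation gives
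\begin{equation}\label{moments}
\E Y=X+O(k),\qquad \operatorname{Var}Y\asymp X^2,\qquad \Prob(Y\ge sX)\le2e^{-s}\quad(s\geq0).
\end{equation}

\begin{lemma}\label{lem3}
Let $N$ be large. If an event $\mathcal E$ depends only on the variables of step at most $X$, then $\Prob(\mathcal E\mid S=N')\ll\Prob(\mathcal E)$.
\end{lemma}

\begin{proof}
Let $S_1$ be the sum of the variables of step greater than $X$. By independence, it suffices to prove that
\begin{equation}\label{llt}
\sup_i\Prob(S_1=i)\ll X^{-3/2}\ll\Prob(S=N').
\end{equation}
A variable of step $k\in(X,3X]$ takes each of the values $0$ and $k$ with probability $\gg1$. Its characteristic function therefore has modulus at most $\exp(-c(1-\cos k\theta))$, where $c$ denotes a positive absolute constant. The steps include all odd integers when $g=1$, and all even integers when $g=2$. Summing $1-\cos k\theta$ over this progression gives
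\begin{equation}\label{cf}
|\E e^{i\theta S}|\le|\E e^{i\theta S_1}|\le\exp\big(-c\min(X^3\theta^2,X)\big)\qquad(|\theta|\le\pi/g).
\end{equation}
The first bound in \eqref{llt} follows by Fourier inversion.

We have $\int_0^\infty v\,dv/(e^v-1)=\zeta(2)$ and $\int_0^\infty v\,dv/\sinh v=\frac32\zeta(2)$. Comparing sums with integrals, we find in each of the four cases that
\[
\E S=\zeta(2)X^2+O(X)=N'+O(X).
\]
Moreover $\sigma^2=\operatorname{Var}S\asymp X^3$, and the third moments of the variables sum to $O(X^4)=o(\sigma^3)$. By Lyapunov's theorem, $(S-N')/\sigma$ converges in law to a standard normal variable. Fourier inversion, with \eqref{cf} to justify passing to the limit, now gives $\Prob(S=N')\sim g/(\sigma\sqrt{2\pi})$. This proves \eqref{llt}.
\end{proof}

The second lemma bounds the chance that a random walk stays low. Its proof is a known argument (compare \cite{DSW}). The use of such walks to compare two random partitions goes back to Pittel \cite{Pi}.

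\begin{lemma}\label{lem4}
Let $Z_1,\dots,Z_L$ be independent, with $\E Z_m=0$, $\operatorname{Var}Z_m\gg1$ and $\Prob(|Z_m|\geq s)\ll e^{-s}$. Put $S_j=Z_1+\dots+Z_j$. For $h\ge0$ we have
\[
\Prob\Big(\max_{j\le L}S_j\le h\Big)\ll\frac{h+\log2L}{\sqrt L}.
\]
\end{lemma}

\begin{proof}
Let $\mathcal A$ be the event in question. Stop the walk at time $L$, or when it first exceeds $h$. The stopped walk has mean zero, and off $\mathcal A$ it is at most $h+\max|Z_m|$. Hence
\[
\E\big[(h-S_L)1_{\mathcal A}\big]\le h+\E\max_m|Z_m|\ll h+\log2L.
\]
On $\mathcal A$ we have $h-S_L\ge\max(-S_L,0)$. Both $\max(-S_L,0)$ and $1_{\mathcal A}$ are non-increasing in each $Z_m$, so they are non-negatively correlated by Harris's inequality \cite{Ha}. The left side above is therefore at least $\frac12\Prob(\mathcal A)\,\E|S_L|$. Finally, H\"older's inequality gives
\[
\E|S_L|\ge(\E S_L^2)^{3/2}(\E S_L^4)^{-1/2}\gg\sqrt L.\qedhere
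\]
\end{proof}

\section{Proof of Proposition \ref{prop2}}\label{sec5}

Put $\delta=fR/X$, so that $\delta\asymp eR/\sqrt n$. We may assume that $\delta$ is small, since otherwise there is nothing to prove. In particular $X$ is large and $f\le X$. Take $L=\lfloor\delta^{-1/2}\rfloor$, and note that
\[
2L\le X,\qquad fL\le X,\qquad fL^2\le X.
\]
We shall bound the probability that $\Delta_j<2jR$ for all $j\le L$. This event depends only on the variables $ma_m$ and $fmb_m$ with $m\le L$, and these all have step at most $X$. By Lemma \ref{lem3}, applied to the row and to the column in turn, we may take the variables to be independent.

Put
\[
U_m=\frac{ma_m-fmb_m}X,\qquad Z_m=U_m-\E U_m,\qquad S_j=Z_1+\dots+Z_j.
\]
By \eqref{moments}, the $Z_m$ satisfy the hypotheses of Lemma \ref{lem4}, and $\E U_m=O(fm/X)$. Since $fc_m\ge a_m-f$, for $j\le L$ we have
\[
\frac fX\Delta_j\ge\sum_{m\le j}\Big(U_m-\frac{fm}X\Big)=S_j+O\Big(\frac{fL^2}X\Big)=S_j+O(1).
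\]
On the other hand, $(f/X)\,2jR\le2L\delta\le2$. So there is an absolute constant $h$ such that $S_j>h$ implies $\Delta_j\ge2jR$. By Lemma \ref{lem4}, the probability that this happens for no $j\le L$ is
\[
\ll\frac{\log2L}{\sqrt L}\ll\delta^{1/5},
\]
which proves Proposition \ref{prop2}. \qed

\section{Proof of Theorem \ref{thm3}}\label{sec6}

Choose any prime power $q$ such that $\ell$ divides $q-1$ exactly once, and let $\xi\in\F_q$ have order $\ell$.

Suppose first that $\ell=3$, and take $n=3$. The matrix $\operatorname{diag}(1,\xi,\xi^2)$ and a cyclic permutation matrix generate a Sylow $3$-subgroup of $\SL_3(q)$, of order $27$ and exponent $3$. Its non-central elements all have eigenvalues $1,\xi,\xi^2$. They are therefore conjugate in $\GL_3(q)$, and also in $\SL_3(q)$, because their centralizers contain matrices of every nonzero determinant. Let $B$ be the image of this subgroup in $\PSL_3(q)$, and let $g\in B$ be non-trivial. Lemma \ref{lem1} with $u=1$ gives $\chi(1)+8\chi(g)\equiv0\pmod9$ for every character $\chi$, so that $\chi(g)\equiv\chi(1)\pmod 9$. There are no elements of order $9$, so $\sim_2$ is just conjugacy, and $g\not\sim_21$.

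Now let $\ell\ge5$, and take any $n\ge\ell(\ell-1)/2$ prime to $\ell$. The centre of $\SL_n(q)$ has order prime to $\ell$, so $\ell$-subgroups of $\PSL_n(q)$ lift isomorphically and we may work in $\SL_n(q)$. Identify $x\in E=\{x\in\F_\ell^n:\sum x_i=0\}$ with $\operatorname{diag}(\xi^{x_i})$. Let $g\in E$ have exactly $z$ coordinates equal to $z$, for each $1\le z<\ell$, and all other coordinates zero. For $1\le k<\ell$, the $k$th power sum of the coordinates of $g$ is $\sum_z z^{k+1}$. This vanishes in $\F_\ell$ unless $k=\ell-2$, and in particular $g$ does lie in $E$.

Let $\chi$ be unramified at $\ell$, and put $\zeta=e^{2\pi i/\ell}$. The values of $\chi$ on $E$ lie in $\Q(\zeta)$, so they are rational. Since $\ell\nmid n$, we may write $\chi(x)=\sum_{c\in E}n_c\zeta^{c\cdot x}$. The multiplicities $n_c$ are invariant under scaling $c$, by rationality, and under permuting its coordinates, by conjugation. Summing over one nonzero $c$ from each line of $E$, we obtain
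\[
\frac{\chi(1)-\chi(x)}\ell=\sum_{c\,:\,c\cdot x\ne0}n_c\equiv\sum_cn_c(c\cdot x)^{\ell-1}\pmod\ell.
\]
The right side is a symmetric form of degree $\ell-1$ in $x$. By Newton's identities, it is a linear combination of products of power sums of total degree $\ell-1$. Each such product vanishes at $g$, because $\ell-2$ does not divide $\ell-1$. Thus $\chi(g)\equiv\chi(1)\pmod{\ell^2}$.

It remains to show that $g\not\sim_21$. Identify the $\ell$-power roots of unity in $\overline\F_q$ with those in $\mathbb C$, so that $\xi$ corresponds to $\zeta$. For an $\ell$-element $v$, let $\psi(v)\in\mathbb C$ be the sum of its eigenvalues. We claim that
\[
\psi(vh^\ell)\equiv\psi(v)\pmod\ell
\]
whenever $v$ and $h$ are commuting $\ell$-elements. Their pairs $(\eta,\eta')$ of simultaneous eigenvalues fall into orbits under the $q$th power map. Suppose that $\eta$ and $\eta'$ generate a group of order $\ell^i$. If $i\le1$, then $\eta'^{\,\ell}=1$, and the orbit contributes equally to the two sides. If $i\ge2$, then its contribution to each side is the trace of a root of unity from $\Q(e^{2\pi\sqrt{-1}/\ell^i})$ to $\Q(\zeta)$, and this is a multiple of $\ell$. This proves the claim.

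Consequently every element $v\sim_21$ satisfies $\psi(v)\equiv n\pmod\ell$. However,
\[
\psi(g)-n=\sum_{z=1}^{\ell-1}z(\zeta^z-1)=\frac\ell{\zeta-1}-\frac{\ell(\ell-1)}2,
\]
which is not $\ell$ times an algebraic integer. \qed

\end{document}
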